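\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\MSO}{\mathrm{MSO}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\str}{str}

\title[Birational real Calabi--Yau manifolds]{Birational real Calabi--Yau manifolds of different signature via Hermitian flops}
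\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a family of flops of real algebraic varieties, called Hermitian flops, which change the oriented bordism class of the real locus by a multiple of a complex quadric. They give two birational real Calabi--Yau eightfolds whose real loci are connected and have signatures $244$ and $240$. Hence the Ochanine genus does not extend to real varieties with Gorenstein canonical singularities compatibly with crepant resolutions, in contrast with the theorem of Borisov--Libgober and Wang over the complex numbers. We then determine, away from the prime two, the quotient of the oriented bordism ring by differences of crepant resolutions of oriented Gorenstein varieties. It is a polynomial ring on the class of a K3 surface. This answers the crepant form of a question of Totaro for Pontryagin numbers.
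\end{abstract}
\maketitle

\section{Introduction}
Batyrev's theorem \cite{Bat} that birational Calabi--Yau manifolds have equal Betti numbers is the model for many results on the invariants shared by the crepant resolutions of a singular variety. For Chern numbers, the question goes back to Goresky and MacPherson \cite[Problem 10]{GM}, who posed it for IH-small resolutions. Totaro \cite{To1} showed that a Chern number which is unchanged by flops factors through the complex elliptic genus. Borisov--Libgober \cite{BL} and Wang \cite{Wan} proved that, conversely, all crepant resolutions of a projective variety have the same elliptic genus.

In his address to the 2002 International Congress, Totaro turned to real points. He showed that the mod two Betti numbers of the real locus of a crepant resolution do not depend on the resolution \cite[Theorem 3.3]{To2}. He also asked which characteristic numbers can be defined for oriented singular real spaces compatibly with IH-small resolutions, having noted that the same considerations apply to crepant resolutions \cite[Section 5]{To2}. The quotient of the oriented bordism ring by the classical real and complex flops is the image of the Ochanine elliptic genus \cite{Och}, cf.\ \cite[Theorem 5.2]{To2}. This led him to suggest that the Ochanine genus extends to a large class of singular real spaces. Recall that this genus specializes to the signature and to the $\Ahat$-genus.

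In this paper, we settle the question for Pontryagin numbers and crepant resolutions. The answer is not the Ochanine genus, because there are real flops of a new kind. Let us describe the simplest one. Let $(\C^\times)^2$ act on triples $(x,y,t)\in\C^3\times\C^3\times\C$ by $(\lambda x,\mu y,\lambda\mu t)$, and set
\begin{equation}\label{eq:intro}
\begin{aligned}
M&=\{x\neq0,\ (y,t)\neq0,\ \bar x_1y_1+\bar x_2y_2+\bar x_3y_3=0\}/(\C^\times)^2,\\
M'&=\{y\neq0,\ (x,t)\neq0,\ \bar x_1y_1+\bar x_2y_2+\bar x_3y_3=0\}/(\C^\times)^2.
\end{aligned}
\end{equation}
Without the Hermitian equation, these are the two sides of a standard flop of complex fivefolds. With it, they are the real loci of the two sides of a flop of real eightfolds, which we call a \emph{Hermitian flop}. Each of $M$ and $M'$ is a $\CP^2$-bundle over $\CP^2$, and so has signature $1$ in its natural orientation. However, the equation is holomorphic in $y$ and antiholomorphic in $x$, and therefore the natural orientations are opposite on the common open subset (cf.\ Remark \ref{rmk:direct}). With compatible orientations, the signatures are $1$ and $-1$.

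A blow-up and a double cover turn this into an example which does not depend on any convention about orientations.

\begin{theorem}[Theorem \ref{thm:example}]\label{thm:intro-example}
There exist smooth projective real varieties $Y$ and $Y'$ of dimension eight with the following properties.
\begin{enumerate}
\item[(a)] Both have trivial canonical bundle, and $H^i(Y,\OO)=H^i(Y',\OO)=0$ for $0<i<8$.
\item[(b)] Both are crepant resolutions of the same projective real variety with Gorenstein canonical singularities.
\item[(c)] The manifolds $Y(\R)$ and $Y'(\R)$ are connected and orientable, and their signatures have absolute values $244$ and $240$.
\end{enumerate}
In particular, $Y(\R)$ and $Y'(\R)$ are not homotopy equivalent, and their Ochanine genera differ for every choice of orientations.
\end{theorem}

To state the general result, call a normal projective Gorenstein real variety $X$ \emph{oriented} if the real line bundle defined by $\omega_X$ on $X(\R)$ is given an orientation. The real locus of every crepant resolution of $X$ is then an oriented manifold. A \emph{volume form}, that is, a generator of $\omega_X$, gives such an orientation. Write $\Omega_*=\MSO_*\otimes\Z[\frac12]$, and let $I_d\subset\Omega_d$ be the $\Z[\frac12]$-submodule spanned by the differences $[Y(\R)]-[Y'(\R)]$, where $Y$ and $Y'$ are crepant resolutions of an oriented Gorenstein variety of dimension $d$. Recall that $\Omega_d=0$ unless $4$ divides $d$.

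\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro-main}
For every $k\geq0$, we have
\[
I_{4k}=\ker\big(\Ahat:\Omega_{4k}\to\Z[\tfrac12]\big).
\]
This module is already spanned by differences of small resolutions of varieties oriented by a volume form. Thus $\Omega_*/I_*$ is the polynomial ring over $\Z[\frac12]$ on the class of a K3 surface.
\end{theorem}

Equivalently, after tensoring with $\Q$, a Pontryagin number takes equal values on all such pairs if and only if it is a multiple of the $\Ahat$-genus. Every other Pontryagin number distinguishes the real loci of two birational real varieties with trivial canonical bundle.

The two inclusions have different proofs. Hermitian flops put the complex quadrics $Q^4,Q^6,Q^8,\ldots$ into $I_*$, and these quadrics together with a K3 surface generate $\Omega_*\otimes\Q$. To work over $\Z[\frac12]$, we add standard complex flops and compute Milnor numbers, following the strategy of \cite{To1}. For the opposite inclusion, we represent the orientation of the singular variety $X$ by a vector bundle with an $\omega_X$-valued symmetric form. The $\Ahat$-genus of a crepant resolution can then be read off from Serre duality on the cohomology of this bundle.

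Totaro's suggestion was taken up by Libgober \cite[Section 3]{Lib}, who proposed an Ochanine genus for real varieties with $\Q$-Gorenstein log terminal singularities, based on the push-forward formula of \cite{BL}. Theorem \ref{thm:intro-example} shows that no invariant of this whole class of varieties can agree with the Ochanine genus of the real locus on every crepant resolution. In particular, the independence of the resolution discussed there cannot hold in this sense. Note that the complex argument passes through a chain of blow-ups, whereas blowing up a real submanifold of positive even codimension destroys orientability.

\subsection{Some consequences and limits}
\subsubsection{Comparison with known invariants}
The complexifications of the varieties in Theorem \ref{thm:intro-example} have the same Betti numbers and the same elliptic genus, and their real loci have the same mod two Betti numbers, by the results recalled above. The signature of the real locus is invisible to all of these.

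\subsubsection{The smallest dimension}
In dimension four, the signature equals $-8\Ahat$. By Theorem \ref{thm:intro-main}, eight is therefore the smallest dimension in which two crepant resolutions of an oriented Gorenstein variety can have real loci with different Pontryagin numbers.

\subsubsection{What is not treated}
Our resolutions are isomorphisms in codimension one. Those coming from Hermitian flops are not IH-small, as they have a fibre of half the dimension. We do not decide the IH-small form of the question, and we do not determine the quotient of $\MSO_*$ at the prime two.

\subsection*{Convention}
A real variety is a geometrically integral projective scheme over $\R$. A resolution is a birational morphism from a smooth real variety. It is \emph{small} if its exceptional locus has codimension at least two. For a complex projective variety $T$, we write $\Res(T)$ for its Weil restriction to $\R$, so that $\Res(T)_\C=T\times\overline T$ and $\Res(T)(\R)=T(\C)$. Characteristic classes have rational coefficients. For $n$ even and a closed oriented $2n$-manifold $M$ with total Pontryagin class $\prod(1+x_i^2)$, we write $s_n(M)=\int_M\sum x_i^n$.

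\section{Geometry of Hermitian flops}\label{sec:geometry}

\subsection{A toric flop}\label{subsec:toric}
Fix integers $r\geq2$ and $m\geq0$. Let $\mathbb G_m^3$ have basis of characters $h,\xi,\eta$, and put $H=\xi+\eta$. Consider complex coordinates with the following weights:
\[
\begin{array}{c|c|c|c|c}
u_0,\ldots,u_m&x_1&x_2,\ldots,x_r&y_1,\ldots,y_r&t\\ \hline
h&\xi-h&\xi&\eta&H
\end{array}
\]
Define
\[
Z=\{u\neq0,\ x\neq0,\ (y,t)\neq0\}/\mathbb G_m^3,\qquad
Z'=\{u\neq0,\ y\neq0,\ (x,t)\neq0\}/\mathbb G_m^3 .
\]
Each of them is a $\PP^r$-bundle over a $\PP^{r-1}$-bundle over $\PP^m$, and hence a smooth projective toric variety of dimension $m+2r-1$. We use the same letters for characters and for the corresponding divisor classes. If $m=0$, then $h=0$. On both varieties,
\begin{equation}\label{eq:KZ}
-K=mh+(r+1)H .
\end{equation}

The monomials $u_ax_1y_j$, $x_iy_j$ ($i\geq2$) and $t$ generate $\OO(H)$ on $Z$ and on $Z'$. Together with $u$, they map $Z$ and $Z'$ onto one projective variety $Z_0$, which is a bundle over $\PP^m$ of projective cones over $\PP^{r-1}\times\PP^{r-1}$. The loci
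\[
F=\{y=0\}\subset Z,\qquad F'=\{x=0\}\subset Z'
\]
have codimension $r$ and are contracted onto the section of vertices $\Sigma\subset Z_0$. Both maps are isomorphisms over $Z_0-\Sigma$. The divisor $D=\{t=0\}$ lies in this common open subset.

\subsection{Three families of real varieties}
If $r=3$ and $m=0$, let
\[
C=\{x_3=y_2=y_3=t=0\}\subset D .
\]
This is a smooth curve of codimension four in $Z$ and $Z'$, and it is a line in $Z_0\subset\PP^9$. We write $E$ for the exceptional divisor of its blow-up. We consider the following choices of a variety $T$ and a divisor class $b$:
\[
\begin{array}{c|c|c|c}
\text{type}&\text{parameters}&T&b\\ \hline
\mathrm{(I)}&r\geq2,\ m\geq1&Z&mh+(r+1)H\\
\mathrm{(II)}&r\geq3,\ m=0&Z&rH\\
\mathrm{(III)}&r=3,\ m=0&\mathrm{Bl}_CZ&3H-3E
\end{array}
\]
Define $T'$ and $T_0$ from $Z'$ and $Z_0$ in the same way. In each type, $b$ comes from a globally generated line bundle on $T_0$. In type (III), this holds because the ideal of $C$ is generated by linear forms.

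All these varieties have real models given by their coordinates. We may therefore identify $\Res(T)_\C$ with $T\times T$. We denote the coordinates on the second factor by $\bar x,\bar y,\bar t$. They are independent variables, which become the conjugates of $x,y,t$ at the real points.

\begin{definition}
In types (II) and (III), let $P\subset\Res(T)$ and $P'\subset\Res(T')$ be the real subschemes defined by the conjugate equations
\[
f:=\sum_{i=1}^r\bar x_iy_i=0,\qquad \bar f:=\sum_{i=1}^r x_i\bar y_i=0 .
\]
We call $P\dashrightarrow P'$ a \emph{Hermitian flop}. In type (I), put $P=\Res(T)$ and $P'=\Res(T')$.
\end{definition}

Here $f$ is a section of $\OO(\eta)\boxtimes\OO(\xi)$, and $\bar f$ is a section of $\OO(\xi)\boxtimes\OO(\eta)$.

\begin{lemma}\label{lem:smooth}
In types {\rm(II)} and {\rm(III)}, the schemes $P$ and $P'$ are smooth of codimension two.
\end{lemma}
\begin{proof}
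Transversality can be checked in the homogeneous coordinates. On $Z\times Z$, we have $x\neq0$ and $\bar x\neq0$. Thus $f$ is a nonzero linear form in $y$ which does not involve $\bar y$, and $\bar f$ is a nonzero linear form in $\bar y$. Hence $df$ and $d\bar f$ are independent. On $Z'\times Z'$, use the variables $\bar x$ and $x$ instead. This proves the lemma in type (II).

In type (III), the image of the differential of $T\to Z$ at a point of $E$ contains the tangent line of $C$. It remains to check that $(f,\bar f)$ vanishes transversally on $C\times Z$, $Z\times C$ and $C\times C$, and likewise for $Z'$. On $C$, we have $y_1\neq0$ and $(x_1,x_2)\neq0$. On $C\times Z$ and on $C\times Z'$, the equations are
\[
f=\bar x_1y_1,\qquad \bar f=x_1\bar y_1+x_2\bar y_2 ,
\]
and their differentials in the variables $\bar x,\bar y$ are independent. The cases $Z\times C$ and $Z'\times C$ follow by conjugation. On $C\times C\cong\PP^1\times\PP^1$, the equations reduce to $\bar x_1=x_1=0$.
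\end{proof}

Let $G=H^0(T_0,\OO(2b))$. By Bertini's theorem, there is a dense Zariski open set of pairs $(g_1,g_2)\in G\times G$ with the following properties: the divisor of $g_1$ is smooth on $T$ and $T'$, and the divisors of $\mathrm{pr}_1^*g_1$ and $\mathrm{pr}_2^*g_2$ are smooth and transversal on $P_\C$ and on $P'_\C$. The pairs $(g,\bar g)$ form a real form of the vector space $G\times G$, so they are Zariski dense. Fix $g$ such that $(g,\bar g)$ has these properties.

\begin{definition}
Let $V$, $V'$ and $V_0$ be the double covers $w^2=g$ of $T$, $T'$ and $T_0$. Define
\[
Y=P\times_{\Res(T)}\Res(V),\qquad Y'=P'\times_{\Res(T')}\Res(V').
\]
\end{definition}

\begin{proposition}\label{prop:geometry}
The following statements hold.
\begin{enumerate}
\item[(a)] In all three types, $Y$ and $Y'$ are smooth real varieties with trivial canonical bundle.
\item[(b)] In types {\rm(II)} and {\rm(III)}, they have dimension $4r-4$, and $H^i(\OO)=0$ for $0<i<4r-4$.
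\item[(c)] In all three types, they are small crepant resolutions of one normal real variety $X$, which has Gorenstein canonical singularities and $\omega_X\cong\OO_X$.
\end{enumerate}
\end{proposition}
\begin{proof}
By the choice of $g$, the covers $V$ and $V'$ are smooth. The scheme $Y_\C$ is obtained from $P_\C$ by taking square roots of the equations of two smooth transversal divisors, so it is smooth. The same applies to $Y'_\C$.

We have $K_V=K_T+b$, and $K_T=-4H+3E$ in type (III). With \eqref{eq:KZ}, this gives $K_V=0$ in type (I), and $K_V=-H$ in types (II) and (III). In type (I), the cover $V$ is connected because its branch divisor is nonempty, and $Y_\C=V\times\overline V$. In the other types, $Y_\C\subset V\times\overline V$ is the zero locus of a regular section of a rank two bundle with determinant $\OO(H)\boxtimes\OO(H)$. In each type, $Y_\C$ has trivial canonical bundle, and so has $Y'_\C$.

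Let us compute the cohomology in types (II) and (III). Let $\alpha$ be a divisor class on $Z$. Then
\[
H^*(V,\OO(\alpha))=H^*(Z,\OO(\alpha))\oplus H^*(Z,\OO(\alpha-rH)).
\]
In type (III), we use here that the derived direct image of $\OO(jE)$ on $Z$ is $\OO_Z$ for $0\leq j\leq3$. A line bundle of degree $-r$ on the fibres of the $\PP^r$-bundle $Z\to\PP^{r-1}$ has no cohomology. Neither has $\OO(-\xi)$, which is the pullback of $\OO(-1)$. Hence $H^*(V,\OO)=\C$ and $H^*(V,\OO(-\xi))=0$. Consider the Koszul resolution
\[
0\to\omega_V\boxtimes\omega_{\overline V}\to
\big(\OO(-\eta)\boxtimes\OO(-\xi)\big)\oplus\big(\OO(-\xi)\boxtimes\OO(-\eta)\big)\to\OO\to\OO_{Y_\C}\to0 .
\]
The rank two term has no cohomology. By Serre duality, the first term has cohomology $\C$ in degree $4r-2$. Thus $\OO_{Y_\C}$ has cohomology $\C$ in degrees $0$ and $4r-4$, and no other. In particular, $Y_\C$ is connected. For $Y'$, exchange $\xi$ and $\eta$. In all types, $H^0(Y,\omega_Y)$ is now one-dimensional, and a nonzero element is a volume form. This proves (a) and (b).

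For (c), let $U$ be the open part of $Y$ over $\Res(T_0-\Sigma)$. It is also the corresponding open part of $Y'$. The complement of $U_\C$ in $Y_\C$ lies over $(F\times T)\cup(T\times F)$. In type (I), it has codimension $r\geq2$. In the other types, $\bar f$ does not vanish identically on the irreducible variety $F\times T$, so the complement has codimension at least $(r+1)-2\geq2$. The same holds in $Y'$, since $f$ does not vanish identically on $F'\times T'$.

Let $X$ be the normalization of the common image of $Y$ and $Y'$ in $\Res(V_0)$. Then $U$ is an open subset of $X$, and $Y\to X$ and $Y'\to X$ are small resolutions. A volume form on $Y$ generates $\omega_U$, and hence also $\omega_X$ and $\omega_{Y'}$. Therefore $K_X$ is trivial and both resolutions are crepant. It follows that $X$ has canonical singularities. These are rational, and so Cohen--Macaulay \cite[Theorems 5.22 and 5.10]{KM}. Hence $X$ is Gorenstein.
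\end{proof}

\subsection{On the real loci}\label{subsec:real}
In type (I), we have $Y(\R)=V(\C)$, and we give it the complex orientation. In types (II) and (III), the manifold $Y(\R)$ is the zero set in $V(\C)$ of the $C^\infty$ section $\sum\bar x_iy_i$ of the complex line bundle $\OO(\eta)\otimes\overline{\OO(\xi)}$. This bundle has first Chern class
\[
\ell=\eta-\xi .
\]
The section is transversal to zero, because $df$ and $d\bar f$ are independent along $Y_\C$. We orient $Y(\R)$ by the complex orientations of $V(\C)$ and of the line bundle. We orient $Y'(\R)$ in the same way.

\begin{lemma}\label{lem:connected}
The manifolds $Y(\R)$ and $Y'(\R)$ are connected. Their orientations are induced by one volume form on $X$.
\end{lemma}
\begin{proof}
Connectedness is clear in type (I). In type (II), the manifold $P(\R)$ is a $\CP^{r-1}$-bundle over $\CP^{r-1}$. For $r=3$, this bundle meets $C$ in the single point $x=(0,1,0)$, $y=(1,0,0)$, $t=0$. In type (III), the manifold $P(\R)$ therefore maps onto this bundle, with one fibre $\CP^3$ and all other fibres points. So $P(\R)$ is connected in both types.

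The map $Y(\R)\to P(\R)$ is the quotient by the involution $w\mapsto-w$. It is open and closed, so every component of $Y(\R)$ maps onto $P(\R)$. A general fibre of $P(\R)\to\CP^{r-1}$ is a complex submanifold $\CP^{r-1}\subset T(\C)$, on which $g$ is a form of degree $2r$. Hence $g$ has a zero on $P(\R)$, and this point has only one preimage. Thus $Y(\R)$ is connected. The proof for $Y'(\R)$ is the same.

After a change of sign, a volume form on $X$ induces the given orientation on the connected manifold $Y(\R)$. The given orientations of $Y(\R)$ and $Y'(\R)$ agree on the dense open subset $U(\R)$. Hence the form also induces the given orientation of $Y'(\R)$.
\end{proof}

\section{Pontryagin numbers of the real loci}\label{sec:numbers}

\subsection{Comparison of intersection numbers}
The difference of the two sides of a flop is a twisted projective bundle, cf.\ \cite[Section 4]{To1}. We only need the following numerical form of this principle. Let $\Pi$ be the $\PP^{2r-1}$-bundle over $\PP^m$ with $2r-1$ fibre coordinates of class $\zeta$ and one of class $\zeta+h$. Then
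\[
H^*(\Pi,\Q)=\Q[h,\zeta]/\big(h^{m+1},\ \zeta^{2r-1}(\zeta+h)\big),\qquad \int_\Pi h^m\zeta^{2r-1}=1 .
\]

\begin{lemma}\label{lem:difference}
For every homogeneous polynomial $\Phi$ of degree $m+2r-1$, we have
\[
\int_Z\Phi(h,\xi,\eta)-\int_{Z'}\Phi(h,\xi,\eta)=(-1)^{r-1}\int_\Pi\Phi(h,-\zeta,\zeta).
\]
\end{lemma}
\begin{proof}
The left side vanishes if $H$ divides $\Phi$, since both integrals are then computed on the common divisor $D$. The class $h^{m+1}$ vanishes on both varieties. So does $\xi^{r-1}(\xi-h)\eta^r$, because $\xi^{r-1}(\xi-h)=0$ on $Z$ and $\eta^r=0$ on $Z'$. Hence the left side factors through the top cohomology of $\Pi$, which is one-dimensional.

It remains to compare the two sides for $\Phi=h^m\xi^{r-1}\eta^r$. On $Z$, the class $h^m\xi^{r-1}$ is that of a fibre $\PP^r$, on which $\eta$ is the hyperplane class. So the left side is $1-0$. The right side is $(-1)^{r-1}(-1)^{r-1}=1$.
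\end{proof}

The total Pontryagin class of the toric variety $T$ is $p(T)=\prod(1+D_i^2)$, where the $D_i$ are the invariant prime divisors. The cover $V$ is a divisor of class $2b$ in the total space of $\OO(b)$. Thus
\begin{equation}\label{eq:pV}
p(V)=p(T)\,\frac{1+b^2}{1+4b^2},
\end{equation}
and $\int_V=2\int_T$ on classes coming from $T$. In types (II) and (III), Section \ref{subsec:real} shows that the Pontryagin number of $Y(\R)$ attached to a polynomial $\Psi$ in the Pontryagin classes is
\begin{equation}\label{eq:pY}
\Psi[Y(\R)]=2\int_T\ell\cdot\Psi(\mathbf p),\qquad
\mathbf p:=p(T)\,\frac{1+b^2}{(1+4b^2)(1+\ell^2)} .
\end{equation}
The same formulas, with the same polynomials in $h,\xi,\eta,E$, hold for $T'$, $V'$ and $Y'$.

\subsection{Standard flops}
\begin{proposition}\label{prop:typeI}
In type {\rm(I)}, suppose that $n=m+2r-1$ is even. Then
\[
s_n(Y(\R))-s_n(Y'(\R))=2(-1)^{r-1}\left(\binom{n-1}{2r-2}-(2r-1)\right).
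\]
\end{proposition}
\begin{proof}
By \eqref{eq:pV}, the number $s_n(V)$ is twice the integral over $Z$ of
\[
(m+1)h^n+(\xi-h)^n+(r-1)\xi^n+r\eta^n+H^n+(1-2^n)b^n .
\]
The substitution of Lemma \ref{lem:difference} sends $H$ to $0$ and $b$ to $mh$. Since $n>m$ and $n$ is even, this class becomes $(\zeta+h)^n+(2r-1)\zeta^n$. The class $\zeta+h$ is represented by the subbundle $\PP^m\times\PP^{2r-2}$, so $\int_\Pi(\zeta+h)^n=\binom{n-1}{2r-2}$. The relation $\zeta^{2r}=-h\zeta^{2r-1}$ gives $\int_\Pi\zeta^n=(-1)^m=-1$.
\end{proof}

\subsection{Hermitian flops}
Let $Q^n\subset\CP^{n+1}$ be the smooth complex quadric with its complex orientation.

\begin{proposition}\label{prop:typeII}
In type {\rm(II)}, we have
\[
[Y(\R)]=-[Y'(\R)]=(-1)^{r-1}[Q^{2r-2}]\quad\text{in }\Omega_{4r-4}.
\]
\end{proposition}
\begin{proof}
Classes in $\Omega_*$ are determined by their Pontryagin numbers. In this type,
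\begin{equation}\label{eq:pII}
\mathbf p=\frac{(1+\xi^2)^r(1+\eta^2)^r(1+H^2)(1+r^2H^2)}{(1+4r^2H^2)(1+\ell^2)} .
\end{equation}
Exchanging $x$ and $y$ gives an isomorphism $Z\cong Z'$ which exchanges $\xi$ and $\eta$. It preserves $\mathbf p$ and changes the sign of $\ell$. By \eqref{eq:pY}, we obtain $\Psi[Y'(\R)]=-\Psi[Y(\R)]$ for every $\Psi$.

On the other hand, $\Pi=\PP^{2r-1}$. The substitution of Lemma \ref{lem:difference} sends $\ell$ to $2\zeta$ and $\mathbf p$ to $(1+\zeta^2)^{2r}/(1+4\zeta^2)$. These are the class and the total Pontryagin class of a quadric. Hence
\[
\Psi[Y(\R)]-\Psi[Y'(\R)]=2(-1)^{r-1}\Psi[Q^{2r-2}],
\]
and the two equations give the claim.
\end{proof}

\begin{theorem}\label{thm:example}
In type {\rm(III)}, we have $\sign Y(\R)=244$ and $\sign Y'(\R)=240$. The varieties $Y$ and $Y'$ have all the properties listed in Theorem \ref{thm:intro-example}.
\end{theorem}
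\begin{proof}
The curve $C$ is torus invariant, so $T$ and $T'$ are toric. Their invariant prime divisors have classes
\[
\xi,\quad \xi,\quad \xi-E,\quad \eta,\quad \eta-E,\quad \eta-E,\quad H-E,\quad E .
\]
Apply \eqref{eq:pY} to $\Psi=(7p_2-p_1^2)/45$, and write $\Psi(\mathbf p)=\Lambda(\xi,\eta,E)$, a homogeneous polynomial of degree four. The direct image of $E^a$ on $Z$ is zero for $1\leq a\leq3$, and it is $-[C]$ for $a=4$. We have $\xi\cdot C=1$ and $\eta\cdot C=0$, so that $\int_T\ell E^4=1$. The projection formula gives
\[
\sign Y(\R)=2\int_Z\ell\,\Lambda(\xi,\eta,0)+2\Lambda(0,0,1),
\]
and the same formula holds for $Y'$ and $Z'$.

For $E=0$, the class $\mathbf p$ becomes \eqref{eq:pII} with $r=3$. Since $\sign Q^4=2$, Proposition \ref{prop:typeII} shows that the first summand is $2$ for $Y$ and $-2$ for $Y'$. For $\xi=\eta=0$, the class $\mathbf p$ becomes
\[
\frac{(1+E^2)^5(1+9E^2)}{1+36E^2}=1-22E^2+847E^4+\cdots .
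\]
Hence $\Lambda(0,0,1)=(7\cdot847-22^2)/45=121$, and the signatures are $242+2$ and $242-2$. The other properties follow from Proposition \ref{prop:geometry} and Lemma \ref{lem:connected}.
\end{proof}

\begin{remark}\label{rmk:direct}
The change of signature can be checked by hand on the manifolds \eqref{eq:intro}, which are $P(\R)$ and $P'(\R)$ in type (II) with $r=3$. Near the point $x=(1,0,0)$, $y=(0,1,0)$, $t=1$, normalize $x_1=t=1$. The orientation of $M$ as a bundle of complex projective spaces is given by the complex coordinates $(x_2,x_3;y_2,y_3)$. That of $M'$ is given by $(y_1/y_2,y_3/y_2;y_2,x_3y_2)$. At the chosen point, the equation gives $dy_1=-d\bar x_2$. The two coframes differ by a complex linear change and one conjugation, so the orientations are opposite.
\end{remark}

\section{On the invariance theorem}\label{sec:invariance}
The aim of this section is to show that the $\Ahat$-genus vanishes on $I_*$. Let $X$ be an oriented Gorenstein variety with $X(\R)\neq\emptyset$.

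\begin{definition}\label{def:admissible}
An \emph{admissible bundle} on $X$ is a vector bundle $\EE$ of positive rank with a nondegenerate symmetric form $\beta:\EE\otimes\EE\to\omega_X$ such that
\begin{enumerate}
\item[(i)] $\beta$ is positive definite at every real point, with respect to the orientation of $\omega_X$;
\item[(ii)] the real vector bundle defined by $\EE$ on $X(\R)$ has trivial rational Pontryagin classes.
\end{enumerate}
\end{definition}

If the orientation comes from a volume form, then $\OO_X$ is admissible. In general, $\omega_X$ need not be a square, and we have to use bundles of higher rank. We map $X$ to a quadric and pull back a bundle given by a Clifford module, cf.\ \cite{BEH}. The use of a Positivstellensatz to produce forms with prescribed signature goes back to Mah\'e \cite{Mah}.

\subsection{Construction of admissible bundles}
Choose a line bundle $A$ such that $N=\omega_X\otimes A^{2}$ is very ample. Squares of real line bundles are canonically oriented, so all odd powers of $N$ are oriented on $X(\R)$.

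\begin{lemma}\label{lem:sos}
There are an odd integer $e$ and sections $v_0,v_1,\ldots,v_l\in H^0(X,N^{e})$ such that $v_0$ is positive on $X(\R)$, the sections $v_1,\ldots,v_l$ have no common zero on $X(\C)$, and $v_0^2=v_1^2+\cdots+v_l^2$.
\end{lemma}
\begin{proof}
Embed $X$ in projective space by a basis $(z_i)$ of $H^0(X,N)$, and put $\rho=\sum z_i^2$. The open subscheme $X_\rho=\{\rho\neq0\}$ is affine, and $X_\rho(\R)=X(\R)$ is compact. Its regular functions are the quotients of forms of degree $2a$ by $\rho^a$.

A continuous positive section of $N$ on $X(\R)$ can be written as $\sum c_iz_i$ with continuous functions $c_i$. By the Stone--Weierstrass theorem, we may replace the $c_i$ by regular functions on $X_\rho$ without losing positivity. Clearing denominators, we obtain a form $s$ of odd degree $2c+1$ which is positive on $X(\R)$.

For small $\varepsilon>0$, the function $s^2/\rho^{2c+1}-\varepsilon$ is strictly positive on $X(\R)$. By Schm\"udgen's theorem \cite[Corollary 3]{Sch}, a regular function on an affine real scheme of finite type with compact real locus is a sum of squares of regular functions, provided that it is strictly positive at all real points. Hence, for some $a>c$, the section
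\[
(s^2-\varepsilon\rho^{2c+1})\,\rho^{2a-2c-1}
\]
is a sum of squares of forms of degree $2a$. Multiply by $\rho$, and put $e=2a+1$ and $v_0=s\rho^{a-c}$. Then $v_0^2-\varepsilon\rho^e$ is a sum of squares of forms of degree $e$. Finally, $\varepsilon\rho^e$ is a linear combination, with positive coefficients, of the squares of all monomials of degree $e$. These monomials have no common zero.
\end{proof}

\begin{proposition}\label{prop:admissible}
The variety $X$ carries an admissible bundle.
\end{proposition}
\begin{proof}
Take $e=2a+1$ and the $v_i$ as in Lemma \ref{lem:sos}. Choose real symmetric matrices $\Gamma_0,\ldots,\Gamma_l$, of some size $2\nu$, which anticommute pairwise and have square one. Put $\Gamma=\sum_{i\geq1}v_i\Gamma_i$, so that $\Gamma^2=v_0^2$. The matrix $v_0+\Gamma$ is a symmetric form on $\OO_X^{2\nu}$ with values in $N^e$.

We claim that it has rank $\nu$ at every complex point. If $v_0\neq0$, then $\Gamma$ is diagonalizable with eigenvalues $\pm v_0$, and $\Gamma_0$ exchanges the two eigenspaces. If $v_0=0$, then $\Gamma^2=0$, so the rank is at most $\nu$. For some $i\geq1$ we have $v_i\neq0$, and $\Gamma\Gamma_i+\Gamma_i\Gamma=2v_i$ is invertible. So the rank is at least $\nu$. This proves the claim.

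Since $X$ is reduced, the kernel of the form is a subbundle. The quotient $\EE_0$ is a vector bundle of rank $\nu$ with a nondegenerate form with values in $N^e=\omega_X\otimes(\omega_X^a\otimes A^e)^2$. Thus $\EE=\EE_0\otimes(\omega_X^a\otimes A^e)^{-1}$ has a nondegenerate symmetric form with values in $\omega_X$.

On $X(\R)$, the matrix $\Gamma/v_0$ is a real symmetric involution, and $1+\Gamma/v_0$ is twice the orthogonal projection onto its $(+1)$-eigenspace. As $v_0$ is positive, condition (i) follows. Moreover, $\EE_0$ is isomorphic on $X(\R)$ to the bundle of these eigenspaces. The symmetric involutions $\cos\theta\cdot\Gamma/v_0+\sin\theta\cdot\Gamma_0$ join $\Gamma/v_0$ to a constant matrix, so this bundle is topologically trivial. Hence $\EE$ is, on $X(\R)$, a sum of copies of a real line bundle. This gives (ii).
\end{proof}

\subsection{The invariance theorem}
Let $Y$ be a smooth real variety of dimension $4k$, and let $\EE$ be a vector bundle on $Y$ with a symmetric form $\beta:\EE\otimes\EE\to\omega_Y$. Using Dolbeault representatives, define
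\[
B_Y(\alpha,\alpha')=\int_{Y(\C)}\beta(\alpha\wedge\alpha'),\qquad \alpha,\alpha'\in H^{2k}(Y,\EE).
\]
This form is symmetric because the degree $2k$ is even. It is real valued because complex conjugation preserves the orientation of $Y(\C)$.

\begin{theorem}\label{thm:invariance}
Let $Y$ and $Y'$ be crepant resolutions of an oriented Gorenstein variety $X$ of dimension $4k$. Then $\Ahat(Y(\R))=\Ahat(Y'(\R))$.
\end{theorem}
\begin{proof}
We may assume that $k\geq1$ and $X(\R)\neq\emptyset$. Choose an admissible bundle $\EE$ on $X$ by Proposition \ref{prop:admissible}. Since the resolutions are crepant, its pullbacks $\EE_Y$ and $\EE_{Y'}$ are admissible.

Let $W$ be a resolution of $X$ with morphisms $\pi:W\to Y$ and $\pi':W\to Y'$ over $X$. The maps $\pi^*\omega_Y\to\omega_W$ and $\pi'^*\omega_{Y'}\to\omega_W$ both have the pullback of $\omega_X$ as their source. They agree on a dense open subset, and hence everywhere. So they define one symmetric form $\EE_W\otimes\EE_W\to\omega_W$.

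Since $\mathbf R\pi_*\OO_W=\OO_Y$, pullback is an isomorphism $H^{2k}(Y,\EE_Y)\to H^{2k}(W,\EE_W)$. It carries $B_Y$ to $B_W$, as $\pi$ has degree one. The same holds for $Y'$. Thus $B_Y$ and $B_{Y'}$ are isometric. By Proposition \ref{prop:index}, their signatures are $c_k\rank(\EE)\Ahat(Y(\R))$ and $c_k\rank(\EE)\Ahat(Y'(\R))$, with $c_k\neq0$.
\end{proof}

\section{Proof of the main theorem: The polynomial generators}\label{sec:main}
For even $n\geq2$, put $m_n=p$ if $n+1$ is a power of a prime $p$, and $m_n=1$ otherwise. We use the following theorem of Milnor and Novikov, cf.\ \cite[Chapter IX]{Sto}. If classes $z_k\in\Omega_{4k}$ ($k\geq1$) are such that $s_{2k}(z_k)/m_{2k}$ is a unit of $\Z[\frac12]$, then
\[
\Omega_*=\Z[\tfrac12][z_1,z_2,\ldots].
\]
Let $J_*\subset I_*$ be the submodule spanned by the differences $[Y(\R)]-[Y'(\R)]$ for small resolutions of Gorenstein varieties oriented by a volume form.

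\begin{theorem}\label{thm:main}
We have $J_{4k}=I_{4k}=\ker(\Ahat:\Omega_{4k}\to\Z[\frac12])$ for all $k$. Moreover, $I_*$ is an ideal, and $\Omega_*/I_*=\Z[\frac12][z_1]$, where $z_1$ is the class of a K3 surface.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:geometry} and Lemma \ref{lem:connected}, the pairs of types (I) and (II) define elements of $J_*$. Let $n=2k\geq4$. We have $s_n(Q^n)=2(n+2-2^n)$. Apply Proposition \ref{prop:typeII} with $2r-2=n$, and Proposition \ref{prop:typeI} with $2r-2=i$ and $m=n-i-1$. We find that the ideal $s_n(J_{4k})\subset\Z[\frac12]$ contains the integers
\[
n+2-2^n,\qquad \binom{n-1}{i}-(i+1)\quad(i\text{ even},\ 2\leq i\leq n-2).
\]
By Lemma \ref{lem:binomial}, it contains $m_n$. For each $k\geq2$, choose $z_k\in J_{4k}$ with $s_{2k}(z_k)=m_{2k}$. A K3 surface has $s_2=-48$, and $m_2=3$. Hence $z_1,z_2,\ldots$ are polynomial generators of $\Omega_*$.

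Let $S$ be a smooth real variety with a volume form. Taking products with $S$ shows that $J_*$ is stable under multiplication by $[S(\R)]$. Each $z_k$ with $k\geq2$ is a linear combination of such classes. So is $z_1$, since a projective K3 surface is the real locus of its Weil restriction. Therefore $J_*$ is an ideal. Together with Theorem \ref{thm:invariance}, this gives
\[
(z_2,z_3,\ldots)_{4k}\subset J_{4k}\subset I_{4k}\subset\ker\big(\Ahat:\Omega_{4k}\to\Z[\tfrac12]\big).
\]
Finally, $\Omega_{4k}=\Z[\frac12]z_1^k\oplus(z_2,z_3,\ldots)_{4k}$ and $\Ahat(z_1^k)=2^k\neq0$. Hence all three inclusions are equalities.
\end{proof}

\appendix
\section{On the signature of Serre duality}
We apply the equivariant index theorem to complex conjugation. This method goes back to Rokhlin \cite{Rok} and Kharlamov \cite{Kha}, who used it for the signature operator.

\subsection{The fixed point formula}
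We need the following case of the Atiyah--Singer theorem \cite{AS}, in the form of \cite[Theorem 6.16]{BGV}. Let $W$ be a closed oriented Riemannian manifold of dimension $8k$. Let $S$ be a $\Z/2$-graded Hermitian Clifford module on $W$, with a Clifford connection and Dirac operator $\mathcal D$. Let $\sigma$ be an orientation preserving isometric involution of $W$, with fixed manifold $M$ of dimension $4k$. Assume that $M$ and its normal bundle $\mathcal N$ are oriented compatibly with $W$.

Let $\tau$ be a unitary lift of $\sigma$ to $S$ which respects the grading, the connection and the Clifford multiplication. Assume that $\tau$ acts on $S|_M$ as a constant $\lambda$ times the Clifford volume element of $\mathcal N$. Then
\begin{equation}\label{eq:AS}
\str(\tau\mid\ker\mathcal D)=\kappa_k\,\lambda\int_M\Ahat(TM)\prod_{i=1}^{2k}\frac1{2\cosh(y_i/2)}\,\ch(S/\Delta).
\end{equation}
Here $\kappa_k\neq0$ depends only on $k$, the $\pm y_i$ are the Chern roots of $\mathcal N\otimes\C$, and $\ch(S/\Delta)$ is the Chern character of $S$ relative to the locally defined spinor bundle $\Delta$.

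\subsection{The signature formula}
\begin{proposition}\label{prop:index}
For each $k\geq1$, there is a constant $c_k\neq0$ such that
\[
\sign B_Y=c_k\rank(\EE)\,\Ahat(Y(\R))
\]
for every smooth oriented real variety $Y$ of dimension $4k$ and every admissible bundle $(\EE,\beta)$ on $Y$.
\end{proposition}
\begin{proof}
Put $d=4k$ and $M=Y(\R)$, and let $\sigma$ be complex conjugation on $Y(\C)$.

\textbf{Step I. Metrics.} Choose a K\"ahler metric on $Y(\C)$ for which $\sigma$ is an isometry. It gives a metric on $\omega_Y$. We normalize the latter so that the Riemannian volume form of $M$ has norm one. Choose a conjugation invariant Hermitian metric $\mathrm h_0$ on $\EE$. Let $\mathrm h_0^*$ be the metric obtained from the dual metric through $\beta:\EE\cong\EE^\vee\otimes\omega_Y$. Since $\beta$ is symmetric, $\mathrm h_0^{**}=\mathrm h_0$. The geometric mean of two Hermitian metrics is symmetric in its arguments and commutes with duality. Hence the geometric mean $\mathrm h$ of $\mathrm h_0$ and $\mathrm h_0^*$ is a conjugation invariant metric for which $\beta$ is an isometry. A holomorphic isometry preserves Chern connections, so $\beta$ is parallel.

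At a real point, the matrix of $\beta$ in a real $\mathrm h$-orthonormal basis is orthogonal, symmetric and positive definite. It is therefore the identity matrix.

\textbf{Step II. The lift.} Let $S=\Lambda^{0,*}\otimes\EE$. It is a Clifford module with Dirac operator $\mathcal D=\sqrt2(\bar\partial+\bar\partial^*)$, and $\ch(S/\Delta)=\ch(\EE)e^{c_1(Y)/2}$. For $\alpha$ of degree $q$, put $\alpha^t=(-1)^{q(q-1)/2}\alpha$. Let $\mu(\alpha,\alpha')$ be the component of type $(d,d)$ of $\beta(\alpha^t\wedge\alpha')$. Exterior and interior multiplications are self-adjoint for $\mu$, and hence so is Clifford multiplication $c(v)$.

Define an antilinear map $j:S\to S$ by
\[
\mu(\alpha,j\alpha')=\mathrm h(\alpha,\alpha')\,\mathrm{vol}.
\]
Here $\mathrm h$ is linear in the first variable, and we scale the volume form of $Y(\C)$ by a positive constant, depending only on $d$, so that $j$ is antiunitary. The map $j$ is parallel and sends degree $q$ to degree $d-q$. For real $v$, the operator $c(v)$ is skew-adjoint for $\mathrm h$, so $j$ anticommutes with it.

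The real structure $\sigma^\sharp(\alpha)=\overline{\sigma^*\alpha}$ is an antiunitary lift of $\sigma$, which respects the degree, the connection and the Clifford multiplication. Hence
\[
\tau=j\circ(-1)^{\deg}\circ\sigma^\sharp
\]
is a unitary lift of $\sigma$ which respects the parity, the connection and the Clifford multiplication. In particular, it commutes with $\mathcal D$.

\textbf{Step III. The trace.} We have $\ker\mathcal D=\bigoplus_qH^q(Y,\EE)\otimes\C$. Since $\tau$ sends degree $q$ to degree $d-q$, only $q=2k$ contributes to the supertrace. For harmonic forms $\alpha,\alpha'$ of degree $2k$, the definition of $j$ gives
\[
(-1)^kB_Y(\alpha,\tau\alpha')=\langle\alpha,\sigma^\sharp\alpha'\rangle_{L^2}.
\]
So $B_Y$ is nondegenerate. The space $H^{2k}(Y,\EE)$ consists of the harmonic forms fixed by $\sigma^\sharp$, and both pairings are real on it. It follows that $\tau$ preserves this space, and that $(-1)^kB_Y(\alpha,\alpha')=\langle\alpha,\tau^{-1}\alpha'\rangle_{L^2}$ there. Thus $\tau$ is both orthogonal and self-adjoint on $H^{2k}(Y,\EE)$. Its eigenvalues are $\pm1$, and
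\[
\str(\tau\mid\ker\mathcal D)=(-1)^k\sign B_Y .
\]

\textbf{Step IV. The fixed points.} The complex structure $J$ identifies $\mathcal N$ with $TM$. This orients $\mathcal N$, compatibly with $Y(\C)$ because $4$ divides $d$. At a point of $M$, choose an oriented orthonormal basis $e_1,\ldots,e_d$ of $TM$ and a real orthonormal basis of $\EE$. By Step I, these bases identify $\tau$ with $\tau_0\otimes1$ on $\Lambda^*\C^d\otimes\C^{\rank\EE}$, where $\tau_0$ depends only on $d$.

The operator $\tau_0$ commutes with the $c(e_i)$ and anticommutes with the $c(Je_i)$. The product $c(Je_1)\cdots c(Je_d)$ has the same properties. Since $\Lambda^*\C^d$ is an irreducible Clifford module, Schur's lemma gives
\[
\tau_0=\lambda\,c(Je_1)\cdots c(Je_d),
\]
where $\lambda\neq0$ depends only on $d$. In particular, $\lambda$ is the same on all components of $M$, and \eqref{eq:AS} applies.

On $M$, the class $c_1(Y)$ is rationally zero, and $\ch(\EE)=\rank(\EE)$ by Definition \ref{def:admissible}(ii). The $\pm y_i$ are also the Chern roots of $TM\otimes\C$. The integral in \eqref{eq:AS} is therefore
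\[
\rank(\EE)\int_M\prod_{i=1}^{2k}\frac{y_i/2}{2\sinh(y_i/2)\cosh(y_i/2)}
=\frac{\rank(\EE)}{2^{2k}}\int_M\prod_{i=1}^{2k}\frac{y_i}{\sinh y_i}
=\rank(\EE)\,\Ahat(M).
\]
The proposition follows with $c_k=(-1)^k\kappa_k\lambda$.
\end{proof}

\section{On a family of binomial coefficients}
\begin{lemma}\label{lem:binomial}
Let $n\geq4$ be even. The ideal of $\Z[\frac12]$ generated by
\[
\gamma=n+2-2^n\qquad\text{and}\qquad a_i=\binom{n-1}{i}-(i+1)\quad(i\text{ even},\ 2\leq i\leq n-2)
\]
contains $m_n$.
\end{lemma}
\begin{proof}
If $n=4$, then $\gamma=-10$ and $m_4=5$. Let $n\geq6$, and let $p$ be an odd prime dividing $\gamma$ and all the $a_i$. We have to show that $n+1$ is a power of $p$, and that $p^2$ does not divide all the $a_i$.

Since $a_2=(n-4)(n+1)/2$, we have $n\equiv4$ or $n\equiv-1\pmod p$. For $p=5$, these conditions coincide. If $p=3$ and $n\equiv4$, then $\gamma\equiv-1$, a contradiction. If $p\geq7$ and $n\equiv4$, then $p$ divides $\binom{n-1}4$ and $a_4\equiv-5$, again a contradiction. Hence $n\equiv-1\pmod p$.

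For even $i$ with $0\leq i\leq n-2$, we have $\binom{n-1}i\equiv i+1$. For odd $i$ with $1\leq i\leq n-1$, it follows that
\[
\binom{n-1}{i}=\binom{n-1}{n-1-i}\equiv n-i\equiv-(i+1)\pmod p .
\]
Thus $(1+t)^{n-1}=(1+t)^{-2}$ in $\mathbb F_p[t]/(t^n)$. So $p$ divides $\binom{n+1}j$ for $1\leq j\leq n-1$, and by symmetry also for $j=n$. This forces $n+1=p^a$ for some $a\geq1$.

If $a=1$, then $p\geq7$, and $a_2=(p-5)p/2$ is not divisible by $p^2$. If $a\geq2$, put $i=p^{a-1}+1$. This number is even and at most $n-2$. Expanding $(1+t)^{n-1}=(1+t)^{p^a}(1+t)^{-2}$ gives
\[
a_i=\sum_{j=1}^{i}(-1)^j(i-j+1)\binom{p^a}{j}.
\]
The $p$-adic valuation of $\binom{p^a}j$ is $a-v_p(j)$. Hence all terms are divisible by $p^2$, except for the term $-2\binom{p^a}{p^{a-1}}$, which has valuation one. So $p^2$ does not divide $a_i$.
\end{proof}

\end{document}
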